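\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{\emph{#1}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title{\textbf{A Short Proof of the Laruelle--Pag\`es Theorem on\\
Stochastic Approximation with Averaging Innovation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Laruelle and Pag\`es for
stochastic approximation with averaging innovations and a pathwise Lyapunov
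function. Adding to the iterate the step times the partial sum of the noise at
the target removes this noise from the recursion. One Taylor inequality and one
nonnegative supermartingale then suffice. The almost sure conclusions need no
averaging rate in $L^p$, and the same argument covers multiplicative noise. As
printed, the original theorem omits assumptions used in its proof and claims an
$L^1$ bound which is false. We prove the amended statement and justify each
amendment by a counterexample.
\end{abstract}

\paragraph{Keywords} \textit{Stochastic approximation, averaging innovation,
pathwise Lyapunov function, perturbed iterate, supermartingale.}

\medskip\noindent\emph{AMS Classification:} 62L20, secondary: 60G42.

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Laruelle and Pag\`es \cite[Theorem~2.1]{LP}. That theorem concerns the
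$\R^d$-valued procedure
\begin{equation}\label{algo}
\theta_{n+1}=\theta_n-\g_{n+1}\big(H(\theta_n,Y_n)+\Delta M_{n+1}\big),\qquad n\ge0,
\end{equation}
where the $\Delta M_n$ are martingale increments and the innovations $Y_n$ are
only required to average at a given rate. They may be deterministic, as in
\cite{LPS} and \cite[Chapter~6]{Pag}, and the Poisson equation of the Markovian
theory \cite{BMP} plays no role. In exchange, the Lyapunov function $L$ must make
$H(\cdot,y)-H(\theta^*,y)$ revert to the target $\theta^*$ for each value of $y$.

The difficulty lies in the term $H(\theta^*,Y_n)$. It has no sign, it is not a
martingale increment, and only its partial sums $S_n$ are known to be small. The
proof in \cite{LP}, the only one we know for the general theorem, carries this
term along. It establishes a weighted Lipschitz estimate for $\nabla\sqrt{1+L}$
and obtains a supermartingale up to a remainder. This remainder is summed by
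parts against random weights, which leaves a boundary term and four series to be
bounded in $L^1$. A connectedness argument on the limit set identifies the limit.

We remove the term at the outset, by studying
\[
x_n=\theta_n+\g_nS_n .
\]
The recursion for $x_n$ no longer contains $H(\theta^*,Y_n)$ as a forcing term,
and the classical argument of Robbins and Siegmund \cite{RS} applies directly to
$L(x_n)$. There is no remainder to sum by parts and no estimate on the variation
of $\nabla\sqrt{1+L}$. The rate in $L^p$ and the moments of order above $2$ drop
out of the almost sure statements. The connectedness argument disappears too,
because $\theta^*$ turns out to be the only minimizer of $L$.

Corrections of the iterate have a long history: see the perturbed state method in
\cite{KY} and the perturbed iterate analysis of \cite{Man}. The closest
predecessor is the work of Mishchenko, Khaled and Richt\'arik
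\cite[Section~3.1]{MKR} on random reshuffling. For finite sums of smooth strongly
convex functions and a constant step $\g$, they compare the iterate with
$\theta^*-\g S_n$, which amounts to the same shift. What we add is the observation
that this shift proves the theorem of \cite{LP}, with decreasing steps, a general
$L$, and neither convexity nor continuity of $H$. The function $\sqrt{1+L}$, the
weights $B_n$ below and the Abel summation in our third step come from \cite{LP}.
Apart from elementary facts, the proof uses only the a.s.\ convergence of
nonnegative supermartingales to a finite limit.

The statement printed in \cite{LP} cannot be proved word for word. Four
assumptions on which its proof relies are missing or misprinted, and a factor
$\g_{n+1}$ is missing from a series. We restore them. The statement also asserts
that $(L(\theta_n))_{n\ge0}$ is $L^1$-bounded, which remains false after these
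repairs. We prove the weighted $L^1$ bound that the argument of \cite{LP} does
give, and we obtain the printed bound under additional moment assumptions.

\medskip
Section~\ref{main} contains the theorem, its proof, and the version with
multiplicative noise \cite[Theorem~2.2]{LP}. Section~\ref{compare} derives our
assumptions from those of \cite{LP} and gives the counterexamples.

\medskip\noindent\textbf{Notations.} We write $\ps{\cdot}{\cdot}$ and $|\cdot|$
for the Euclidean inner product and norm, $\Delta u_n=u_n-u_{n-1}$, and
$\E_n=\E[\,\cdot\,|\,\F_n]$. Conditional expectations are taken in the extended
sense, so that finite $\F_n$-measurable factors need not be integrable. The letter
$C$ denotes a deterministic constant, independent of $n$, which may change from
line to line. In an a.s.\ bound $O(\cdot)$ the constant may be random.

\section{The algorithm and its convergence}\label{main}

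\subsection{Setting and assumptions}

On a filtered space $(\Omega,\F,(\F_n)_{n\ge0},\PP)$, let $(Y_n)_{n\ge0}$ be an
adapted $\R^q$-valued sequence, let $(\Delta M_n)_{n\ge1}$ be $\R^d$-valued
martingale increments, and let $\theta_0$ be $\F_0$-measurable. Let
$H:\R^d\times\R^q\to\R^d$ be Borel, let $\theta^*\in\R^d$, and define
$(\theta_n)_{n\ge0}$ by \eqref{algo}.

\smallskip\noindent$\rhd$ \emph{Lyapunov function.} The function $L:\R^d\to\R_+$
is continuously differentiable and
\begin{equation}\label{HL}
\nabla L\ \text{is Lipschitz continuous},\qquad
|\nabla L|\le C\Lambda,\quad\text{where }\Lambda:=\sqrt{1+L}.
\end{equation}
Note that $\Lambda\ge1$, and that $\Lambda$ is Lipschitz because
$\nabla\Lambda=\nabla L/(2\Lambda)$ is bounded. The \emph{pathwise Lyapunov}
assumption is that, for all $\theta$ and $y$,
\begin{equation}\label{HP}
D(\theta,y):=\ps{\nabla L(\theta)}{H(\theta,y)-H(\theta^*,y)}\ge0 .
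\end{equation}

\noindent$\rhd$ \emph{Growth.} There is a Borel function $\phi\ge0$ such that,
with $\phi_n:=\phi(Y_n)$,
\begin{equation}\label{HG}
|H(\theta,y)|\le C\phi(y)\Lambda(\theta),\qquad
\E_n|\Delta M_{n+1}|^2\le C\phi_n^2\Lambda(\theta_n)^2,\qquad
\sup_n\|\phi_n\|_2<+\infty .
\end{equation}

\noindent$\rhd$ \emph{Averaging.} For a deterministic nonnegative sequence $(\e_n)$,
\begin{equation}\label{HA}
S_n:=\sum_{k=0}^{n-1}H(\theta^*,Y_k)=O(n\e_n)\quad a.s.
\end{equation}

\noindent$\rhd$ \emph{Steps.} The deterministic sequence $(\g_n)_{n\ge1}$ is
nonnegative and non-increasing, and
\begin{equation}\label{HS}
\sum_n\g_n=+\infty,\quad \sum_n\g_n^2<+\infty,\quad n\e_n\g_n\to0,\quad
\sum_n n\e_n\max\big(\g_n^2,|\Delta\g_{n+1}|\big)<+\infty .
\end{equation}
We set $\g_0:=\g_1$.

\subsection{The convergence theorem}

\begin{theo}\label{thm}
Assume \eqref{HL}--\eqref{HS}.

\smallskip\noindent$(a)$ {\rm Boundedness.} Almost surely, $L(\theta_n)$ converges
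to a finite limit $L_\infty$, $\sum_n|\Delta\theta_n|^2<+\infty$ (so that
$\Delta\theta_n\to0$), and
\[
\sum_{n\ge0}\g_{n+1}D(\theta_n,Y_n)<+\infty .
\]

\noindent$(b)$ {\rm Convergence to $\theta^*$.} Assume in addition that
$L(\theta)\to+\infty$ as $|\theta|\to+\infty$ and that, for every $\delta>0$,
\begin{equation}\label{strict}
D(\theta,y)\ge\chi_\delta(y)\Psi_\delta(\theta),\qquad\theta\ne\theta^*,\ y\in\R^q .
\end{equation}
Here the $\Psi_\delta$ are nonnegative and lower semicontinuous (l.s.c.), the sets
$\{\Psi_\delta=0\}$ are non-increasing as $\delta\downarrow0$ with intersection
$\{\theta^*\}$, and the $\chi_\delta$ are real Borel functions such that
\begin{equation}\label{freq}
\liminf_n\frac1n\sum_{k=0}^{n-1}\chi_\delta(Y_k)>0\quad a.s.
\end{equation}
Then $\theta_n\to\theta^*$ a.s.

\smallskip\noindent$(c)$ {\rm Moments.} In the setting of $(a)$, assume that
$\theta_0\in L^1$ and that, for some $p\in[1,\infty)$, $\|S_n\|_p=O(n\e_n)$ and
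$\sup_n\|\phi_n\|_{p/(p-1)}<+\infty$. Then there is a constant $\kappa$ such that
\[
\frac{\Lambda(\theta_n)}{B_n}\quad\text{and}\quad\log\big(1+L(\theta_n)\big)
\quad\text{are $L^1$-bounded, where }\
B_n:=\prod_{k=1}^n\big(1+\kappa\g_k^2\phi_{k-1}^2\big).
\]
If moreover $\sup_n\|\phi_n\|_\infty<+\infty$ and $\Lambda(\theta_0)\in L^m$ for
some $m\in[1,p\wedge2]$, then $\Lambda(\theta_n)$ is $L^m$-bounded. For $m=2$ this
means that $L(\theta_n)$ is $L^1$-bounded.
\end{theo}

\noindent\textbf{Proof.} \textbf{\emph{First step: the shifted sequence.}} Set
\[
x_n:=\theta_n+\g_nS_n,\qquad G_n:=H(\theta_n,Y_n)-H(\theta^*,Y_n),\qquad
e_n:=\Delta\g_{n+1}\,S_n .
\]
These variables are $\F_n$-measurable. By \eqref{algo}, \eqref{HP} and \eqref{HG},
\begin{equation}\label{rec}
\begin{gathered}
x_{n+1}=x_n-\g_{n+1}(G_n+\Delta M_{n+1})+e_n,\\
D_n:=\ps{\nabla L(\theta_n)}{G_n}\ge0,\qquad |G_n|\le C\phi_n\Lambda(\theta_n).
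\end{gathered}
\end{equation}
Write $\Lambda_n:=\Lambda(x_n)$ and $s_n:=|x_n-\theta_n|$, so that
$|\Lambda(\theta_n)-\Lambda_n|\le Cs_n$. The error terms will be
\[
a_n:=\g_{n+1}^2\phi_n^2,\qquad b_n:=\g_{n+1}\phi_ns_n+|e_n| .
\]
We have $s_n=\g_n|S_n|$ and $b_n\le(\g_n^2\phi_n+|\Delta\g_{n+1}|)\,|S_n|$. By
\eqref{HG} and \eqref{HS}, the series $\sum a_n$ and
$\sum n\e_n(\g_n^2\phi_n+|\Delta\g_{n+1}|)$ have finite expectation. Hence, by
\eqref{HA} and \eqref{HS},
\begin{equation}\label{small}
s_n\to0,\qquad \sum_n\Big(a_n+\frac{b_n}{\Lambda_n}\Big)<+\infty\qquad a.s.
\end{equation}

\begin{lem}\label{lem}
There is a constant $\kappa$ such that, for every $n\ge0$,
\begin{equation}\label{key}
\E_n\Lambda_{n+1}^2+\g_{n+1}D_n\ind_{\{s_n\le\Lambda_n\}}
\le\big((1+\kappa a_n)\Lambda_n+\kappa b_n\big)^2 .
\end{equation}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem}.} Apply Taylor's inequality
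$L(x+v)\le L(x)+\ps{\nabla L(x)}{v}+C|v|^2$ with $x=x_n$ and $v=\Delta x_{n+1}$.
By \eqref{rec} and \eqref{HG},
\[
\E_n|v|^2\le C\big(a_n\Lambda(\theta_n)^2+|e_n|^2\big)\le C(a_n\Lambda_n^2+b_n^2).
\]
Since $\E_n\Delta M_{n+1}=0$ and $|\ps{\nabla L(x_n)}{e_n}|\le C\Lambda_nb_n$, we get
\[
\E_n\Lambda_{n+1}^2\le\Lambda_n^2-\g_{n+1}\ps{\nabla L(x_n)}{G_n}
+C\big(a_n\Lambda_n^2+b_n\Lambda_n+b_n^2\big).
\]
Recall that $|G_n|\le C\phi_n(\Lambda_n+s_n)$. If $s_n\le\Lambda_n$, use
$|\nabla L(x_n)-\nabla L(\theta_n)|\le Cs_n$ and $|G_n|\le C\phi_n\Lambda_n$. If
$s_n>\Lambda_n$, use $|\nabla L(x_n)|\le C\Lambda_n$ and $|G_n|\le C\phi_ns_n$. In
both cases
\[
\ps{\nabla L(x_n)}{G_n}\ge D_n\ind_{\{s_n\le\Lambda_n\}}-C\phi_ns_n\Lambda_n .
\]
As $\g_{n+1}\phi_ns_n\le b_n$, the left side of \eqref{key} is at most
$\Lambda_n^2+C(a_n\Lambda_n^2+b_n\Lambda_n+b_n^2)$. Take $\kappa=C\vee1$.
\hfill$\Box$

\step{Second step: proof of $(a)$.} Following \cite{RS}, set
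\[
\Pi_n:=\Lambda_0^2\prod_{k=0}^{n-1}\Big(1+\kappa a_k+\kappa\frac{b_k}{\Lambda_k}\Big)^2,
\qquad
Z_n:=\frac{\Lambda_n^2}{\Pi_n}
+\sum_{k=0}^{n-1}\frac{\g_{k+1}D_k\ind_{\{s_k\le\Lambda_k\}}}{\Pi_{k+1}} .
\]
The variable $\Pi_{n+1}$ is $\F_n$-measurable and the right side of \eqref{key}
equals $\Lambda_n^2\Pi_{n+1}/\Pi_n$. So $(Z_n)$ is a nonnegative supermartingale
with $Z_0=1$, and it converges a.s.\ to a finite limit. The sum in $Z_n$ is
non-decreasing and at most $Z_n$, so both terms of $Z_n$ converge. By
\eqref{small}, $\Pi_n$ increases to a finite limit and $s_n\le1\le\Lambda_n$ for
large $n$. Therefore $\sum\g_{n+1}D_n<+\infty$ and $\Lambda_n$ converges. Since
$s_n\to0$, so does $\Lambda(\theta_n)$.

Finally $|\Delta\theta_n|=\g_n\xi_n\Lambda(\theta_{n-1})$, where
$\xi_n:=|H(\theta_{n-1},Y_{n-1})+\Delta M_n|/\Lambda(\theta_{n-1})$ is
$L^2$-bounded by \eqref{HG}. Thus $\sum\g_n^2\xi_n^2<+\infty$ a.s., and
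$\sum|\Delta\theta_n|^2<+\infty$ a.s.

\step{Third step: proof of $(b)$.} Fix an outcome for which $(a)$ holds and
\eqref{freq} holds for all $\delta=1/j$, $j\ge1$. Let $K$ be a compact subset of
$\R^d\setminus\{\theta^*\}$. The open sets $\{\Psi_{1/j}>0\}$ increase to
$\R^d\setminus\{\theta^*\}$, so one of them contains $K$. For this $\delta=1/j$,
lower semicontinuity gives $\Psi_\delta\ge c>0$ on $K$. By \eqref{strict} and
$D\ge0$,
\begin{equation}\label{onK}
D(\theta,y)\ge c\,\chi_\delta(y),\qquad\theta\in K,\ y\in\R^q .
\end{equation}
By \eqref{freq} there are $\eta>0$ and $t\ge0$ such that
$U_n:=t+\sum_{k<n}(\chi_\delta(Y_k)-\eta)\ge0$ for all $n$. Summing the
inequalities $\g_{k+1}(U_{k+1}-U_k)\ge\g_{k+1}U_{k+1}-\g_kU_k$ yields
\begin{equation}\label{div}
\sum_{k=0}^{n-1}\g_{k+1}\chi_\delta(Y_k)\ge\eta\sum_{k=1}^n\g_k-\g_0t
\longrightarrow+\infty .
\end{equation}
Two facts follow from \eqref{onK} and \eqref{div}. First, $K$ contains no critical
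point of $L$, since $D(\theta,\cdot)=0$ at such a point, which would force
$\chi_\delta\le0$. Second, $(\theta_n)$ cannot stay in $K$ from some time on, since
$\sum\g_{n+1}D_n<+\infty$.

As $L$ tends to infinity, it attains its minimum, and by the first fact it does so
only at $\theta^*$. The sequence $(\theta_n)$ is bounded by $(a)$, and by the
second fact $\theta^*$ is one of its limit points. Hence $L_\infty=L(\theta^*)$.
Every limit point therefore minimizes $L$, and $\theta_n\to\theta^*$.

\step{Fourth step: proof of $(c)$.} Each $b_n$ is integrable because
$\phi_n,S_n\in L^2$. H\"older's inequality and \eqref{HS} give
$\sum\E b_n<+\infty$ and $\E s_n\to0$. By \eqref{key} and Jensen's inequality,
$\E_n\Lambda_{n+1}\le(1+\kappa a_n)\Lambda_n+\kappa b_n$. Dividing by
$B_{n+1}=(1+\kappa a_n)B_n\ge1$, we get
\[
\E\frac{\Lambda_{n+1}}{B_{n+1}}\le\E\frac{\Lambda_n}{B_n}+\kappa\,\E b_n .
\]
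Since $\Lambda_0=\Lambda(\theta_0)\in L^1$ and $\Lambda(\theta_n)\le\Lambda_n+Cs_n$,
the sequence $\Lambda(\theta_n)/B_n$ is $L^1$-bounded. So is
$\log\Lambda(\theta_n)$, which lies between $0$ and
$\Lambda(\theta_n)/B_n+\kappa\sum_ka_k$.

If the $\phi_n$ are uniformly bounded and $1\le m\le p\wedge2$, then
$\sum\|b_n\|_m<+\infty$ and $\|s_n\|_m\to0$. By \eqref{key} and the inequalities of
Jensen and Minkowski,
$\|\Lambda_{n+1}\|_m\le(1+C\g_{n+1}^2)\|\Lambda_n\|_m+\kappa\|b_n\|_m$. So
$\Lambda_n$ is $L^m$-bounded, and so is $\Lambda(\theta_n)$. \hfill$\Box$

\paragraph{\textsc{The i.i.d. case.}} The classical Robbins--Monro procedure has the
form \eqref{algo} with $H(\theta,y)=h(\theta)$, $h(\theta^*)=0$ and $\phi\equiv1$.
Then $S_n=0$, we may take $\e_n=0$, and $x_n=\theta_n$. The first two steps reduce
to the usual proof, and $(c)$ gives the usual $L^1$ bound on $L(\theta_n)$ when
$\theta_0\in L^2$.

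\subsection{Multiplicative noise}

We now drop \eqref{HP} and assume that
\begin{equation}\label{mult}
H(\theta,y)=\chi(y)h(\theta)+H(\theta^*,y),\qquad
T_n:=\sum_{k=0}^{n-1}\big(\chi(Y_k)-1\big)=O(n\e_n)\quad a.s.,
\end{equation}
where the real Borel function $\chi$ may change sign. Only the shift has to be
modified.

\begin{theo}\label{thm2}
Assume \eqref{HL}, \eqref{HG}--\eqref{HS} and \eqref{mult}. Let $L$ tend to
$+\infty$ at infinity, and let $h$ be bounded and Lipschitz, with $h(\theta^*)=0$
and $\ps{\nabla L}{h}>0$ on $\R^d\setminus\{\theta^*\}$. Then
$\theta_n\to\theta^*$ a.s.
\end{theo}

\noindent\textbf{Proof.} We may assume $\phi\ge1$. Put $\theta_{-1}:=\theta_0$ and
$R_n:=S_n+T_nh(\theta_{n-1})$, so that $R_n=O(n\e_n)$ a.s. Then \eqref{rec} holds
with
\[
x_n:=\theta_n+\g_nR_n,\quad G_n:=h(\theta_n),\quad
e_n:=\Delta\g_{n+1}R_n+\g_{n+1}T_n\big(h(\theta_n)-h(\theta_{n-1})\big),
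\]
and Lemma~\ref{lem} follows as before. In the verification of \eqref{small}, $R_n$
replaces $S_n$ and only the last term of $e_n$ is new. Its norm is at most
$C\g_n^2|T_n|\,\xi_n\Lambda(\theta_{n-1})$. Almost surely $\g_n\xi_n\to0$ and
$s_n\to0$, so the inequality
\[
\Lambda(\theta_{n-1})\le\Lambda_n+Cs_n+C\g_n\xi_n\Lambda(\theta_{n-1})
\]
gives $\Lambda(\theta_{n-1})=O(\Lambda_n)$. As $\sum n\e_n\g_n^2\xi_n$ has finite
expectation, \eqref{small} holds. The second and third steps now apply, with
$\ps{\nabla L}{h}(\theta)$ in place of both $D(\theta,y)$ and
$\Psi_\delta(\theta)$, and with $\chi_\delta\equiv1$. \hfill$\Box$

\section{Comparison with the original statement}\label{compare}

We refer to the text of \cite{LP} dated December 4, 2011.

\subsection{The original assumptions}

In \cite{LP}, the empirical measures of $(Y_n)$ converge weakly to a probability
$\nu$ a.s., and $h(\theta)=\int H(\theta,y)\,\nu(dy)$. Assumptions \eqref{HL} and
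\eqref{HP} and the bound on $H$ in \eqref{HG} are the same as here. The others
compare as follows.

\smallskip\noindent$\rhd$ \emph{Moments.} It is assumed that $\theta_0\in L^1$ and
$\sup_n\|\phi_n\|_r<+\infty$, where $r=2\vee\frac p{p-1}$. It is also assumed that
$\E_n|\Delta M_{n+1}|^r\le C\phi_n^r\Lambda(\theta_n)^r$ if $p>1$, and
$|\Delta M_{n+1}|\le C\Lambda(\theta_n)$ if $p=1$. This gives \eqref{HG}, by Jensen's
inequality in the first case and by replacing $\phi$ with $\phi\vee1$ in the second.

\smallskip\noindent$\rhd$ \emph{Averaging.} It is assumed that
$S_n/n-h(\theta^*)=O(\e_n)$, a.s.\ and in $L^p$. The target is understood to be a
zero of $h$, as the second step of the original proof requires. This gives
\eqref{HA} and the rate in $(c)$.

\smallskip\noindent$\rhd$ \emph{Steps.} Condition \eqref{HS} is assumed, except for
$\sum\g_n^2<+\infty$. The original proof deduces the latter from a condition
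printed as $\liminf n\e_n=0$. This is a misprint for $\liminf n\e_n>0$, the form
used in \cite[Section~4.3]{LP}.

\smallskip\noindent$\rhd$ \emph{Strict Lyapunov assumption.} The functions
$\Psi_\delta$ are assumed l.s.c.\ and positive off $\theta^*$, with
$\bigcap_\delta\{\Psi_\delta=0\}=\{\theta^*\}$. All their zero sets then equal
$\{\theta^*\}$, a special case of our assumption. The third step of the original
proof uses that $L$ tends to infinity. Its fourth step uses
$\frac1n\sum_{k<n}\chi_\delta(Y_k)\to\nu(\chi_\delta)>0$, which implies
\eqref{freq}. By the portmanteau theorem, \eqref{freq} also follows from
$\nu(\chi_\delta)>0$ when $\chi_\delta$ is nonnegative and either l.s.c.\ or
$\nu$-a.e.\ continuous.

\smallskip
Thus Theorem~\ref{thm} applies under the assumptions used in \cite{LP}. We need
neither the independence of $\theta_0$ from the noise nor the assumption that
$\{\theta^*\}$ is a connected component of $\{L=L(\theta^*)\}$. In the same way,
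Theorem~\ref{thm2} applies in the setting of \cite[Theorem~2.2]{LP}, where
\eqref{HG} holds with $1+\phi+|\chi|+|H(\theta^*,\cdot)|$ in place of $\phi$.

\subsection{Counterexamples}

None of the amendments can simply be left out. Unless stated otherwise, we take
\[
\begin{gathered}
d=q=1,\quad \theta^*=0,\quad \theta_0=1,\quad L(\theta)=\theta^2,\quad
\Delta M_n=0,\quad Y_n=1,\\
\nu=\delta_1,\quad \phi\equiv1,\quad p=2,\quad \e_n=\tfrac1n,\quad \g_n=\tfrac1{2n}.
\end{gathered}
\]

\noindent$(i)$ \emph{The condition $h(\theta^*)=0$.} If $H\equiv1$, then
$L(\theta_n)\to+\infty$.

\smallskip\noindent$(ii)$ \emph{The condition $\sum\g_n^2<+\infty$.} The choice
$\e_n=2^{-n}$, $\g_n=1$, $H(\theta,y)=3\theta$ satisfies the printed assumptions,
and $\theta_n=(-2)^n$.

\smallskip\noindent$(iii)$ \emph{Coercivity of $L$.} Let
$L(\theta)=1/(1+\theta^2)$, $H(\theta,y)=L'(\theta)$, $\chi_\delta\equiv1$ and
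$\Psi_\delta=(L')^2$. Then $\{L=L(0)\}=\{0\}$, but $\theta_n$ increases from $1$.

Without coercivity, the original conclusion does survive on the event where
$(\theta_n)$ is bounded. There our third step shows that $\theta^*$ is a limit
point. As in \cite{LP}, the limit set is then a connected subset of
$\{L=L(\theta^*)\}$, so it reduces to $\{\theta^*\}$ if this is a connected
component.

\smallskip\noindent$(iv)$ \emph{Condition \eqref{freq}.} Let $Y_n=1+\frac1{n+1}$,
$\chi_\delta=\ind_{\{1\}}$, $H(\theta,y)=\theta\ind_{\{y=1\}}$ and
$\Psi_\delta(\theta)=2\theta^2$. The empirical measures converge weakly to $\nu$
and $\nu(\chi_\delta)=1$, but $\theta_n=1$ for all $n$.

\smallskip\noindent$(v)$ \emph{The factor $\g_{n+1}$ in the series of $(a)$.} It is
present in the original proof but not in the statement. If $H(\theta,y)=\theta$,
then $\theta_n=\prod_{k=1}^n(1-\frac1{2k})\sim(\pi n)^{-1/2}$, and
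$\sum D(\theta_n,Y_n)=2\sum\theta_n^2=+\infty$.

\smallskip\noindent$(vi)$ \emph{The $L^1$ bound on $L(\theta_n)$.} Let $X$ satisfy
$\PP(X>t)=t^{-3}$ for $t\ge1$, and let $\F_n=\sigma(X)$. Put $Y_n=X$ if $X>n$ and
$Y_n=1$ otherwise, and take
\[
H(\theta,y)=|y|\,\theta,\qquad \phi(y)=\chi_\delta(y)=|y|,\qquad
\Psi_\delta(\theta)=2\theta^2 .
\]
Then $1\le Y_n\le X\in L^2$, $Y_n=1$ for large $n$, and $S_n=0$. So all the
assumptions of \cite{LP} hold, including the amended ones. On $\{X>n\}$, however,
$\theta_n=\prod_{k=1}^n(1-\frac X{2k})$ is a polynomial of degree $n$ in $X$. Hence
$\E L(\theta_2)=+\infty$, and for every $s>0$,
\[
\E\,L(\theta_n)^s=+\infty\qquad\text{as soon as }2ns\ge3 .
\]
No positive power of $L(\theta_n)$ is therefore $L^1$-bounded in general. The
original argument bounds $\E[\Lambda(\theta_n)/B_n]$, which is the first assertion
of Theorem~\ref{thm}$(c)$.

\end{document}
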